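\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[An elementary proof of a curvature estimate]{An elementary proof of the curvature estimate for minimal surfaces with total boundary curvature less than $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tinaglia proved that the orientable minimal surfaces spanning a $C^{2,\alpha}$ curve of total curvature less than $4\pi$ have uniformly bounded curvature. We give a proof that involves only smooth surfaces and needs none of the varifold theory behind the earlier arguments. Its key step is that the monotonicity formula bounds the second moment of the number of intersections with a line. The estimate also holds for nonorientable surfaces and for total curvature equal to $4\pi$.
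\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the curvature of minimal surfaces spanning a simple closed curve $\Gamma\subset\R^3$ whose total curvature $T(\Gamma)=\int_\Gamma|k|$ is smaller than $4\pi$. We write $M(\Gamma)$ for the set of compact classical minimal surfaces with boundary $\Gamma$, of any genus, orientable or not. If $\Gamma$ is of class $C^{2,\alpha}$, $0<\alpha<1$, and $T(\Gamma)\le4\pi$, then each of them is embedded, unbranched, and $C^{2,\alpha}$ up to the boundary \cite{EWW,Ni}. Let $E(\Gamma)$ be the largest radius of an embedded tubular neighborhood of $\Gamma$, and let $\|\Gamma\|_{C^{2,\alpha}}$ be the norm of an arclength parametrization.

We give a new proof of the following theorem of Tinaglia \cite{Ti}, who stated it for orientable surfaces.

\begin{theorem}\label{main}
If $\Gamma\subset\R^3$ is a $C^{2,\alpha}$ simple closed curve with $T(\Gamma)\le\theta<4\pi$, then the Gaussian curvature of every $\Sigma\in M(\Gamma)$ satisfies
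$$\sup_\Sigma|K_\Sigma|\le C.$$
Here $C$ depends only on $\alpha$, $\theta$, a lower bound for $E(\Gamma)$, and an upper bound for $\|\Gamma\|_{C^{2,\alpha}}$.
\end{theorem}

In Section~\ref{constant} we exchange the dependence on $\theta$ for a dependence on the length of $\Gamma$. The two versions together contain every form of the estimate stated in \cite{Ti}.

Rescaling reduces the theorem to two Bernstein-type statements. A properly embedded minimal surface is flat if it has no boundary and its density at infinity is less than $2$, or if it is bounded by a line and that density is less than $3/2$. In \cite{Ti}, and again in \cite{BT}, these are proved by passing to a tangent cone at infinity and, in the second case, by Schwarz reflection. Written out in full, that argument rests on three theorems about varifolds. Allard's compactness theorem \cite{Al} gives the cone integer multiplicities, the theorem of Allard and Almgren \cite{AA} shows that its link consists of geodesic arcs, and Allard's regularity theorem \cite{Al} carries intersection counts back from the cone to the surface. The statement without boundary also appears in \cite[Section~6]{MW}. A recent short proof of it is contained in \cite[Lemma~2.2]{Bi}, and uses both theorems of Allard.

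Our proof uses none of these three theorems, and no reflection. Apart from calculus, it needs only the standard compactness of minimal surfaces with bounded curvature, on which the rescaling already depends. We take a nonflat surface without boundary whose density at infinity $\mu<2$ is as small as possible, and shrink it. If the curvature stays bounded away from a line, counting intersections with a circle shows that $\mu$ is an integer. If it does not, the surface collapses onto a plane. A random line through the unit disk of that plane then meets the surface $N$ times, where $N$ has mean $\mu$ in the limit. The monotonicity formula bounds the mean of $N^2$ by $\mu^2$. So the variance is zero, and $\mu$ is again an integer. Hence $\mu=1$, and the surface is flat after all.

The initial rescaling and the count modulo $2$ come from \cite{Ti}. The selection of points of large curvature is standard, and we use it as in White's proof of Allard's theorem for smooth surfaces \cite{Wh}. Choosing a counterexample of least density is a form of Federer's dimension reduction \cite{Fe}. The formula for the second moment of $N$ belongs to classical integral geometry; see \cite{Po}, and \cite{St,BCHMS} for recent accounts. Steinerberger \cite{St} uses the integrality of $N$ to bound that moment from below, as we do. What we have not seen elsewhere is the upper bound by the monotonicity formula, which yields Lemma~\ref{lines}.

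Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. Section~\ref{constant} removes $\theta$ from the constant, and Section~\ref{applications} recovers the topological consequences drawn in \cite{Ti}.

\section{Proof of Theorem \ref{main}}\label{proof}

We write $\nu$ for a unit normal, whose sign never matters, and $A$ for the second fundamental form, so that $|A|^2=-2K$. A surface is \emph{flat} if $A\equiv0$. Put
$$\Theta(\Sigma,p,r)=\frac{\Area(\Sigma\cap B_r(p))}{\pi r^2},\qquad \lambda=\frac{\theta}{2\pi}<2 .$$
Call a properly embedded minimal surface $\Sigma\subset\R^3$, of class $C^2$ up to its boundary, \emph{admissible} if for all $r>0$
\begin{equation}\label{adm}
\Theta(\Sigma,p,r)\le\lambda\quad(p\in\R^3),\qquad
\Theta(\Sigma,p,r)\le\lambda-\tfrac12\quad(p\in\partial\Sigma).
\end{equation}
Translations and dilations preserve this condition. Our starting point is the density estimate of Ekholm, White and Wienholtz \cite{EWW} (see also \cite[8.2.A]{Gr}). We include a version of their proof.

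\begin{proposition}\label{density}
If $T(\Gamma)\le\theta$, then every $\Sigma\in M(\Gamma)$ is admissible.
\end{proposition}

\begin{proof}
Take $p$ as the origin. Let $\gamma$ parametrize $\Gamma$ by arclength, and let $k=\gamma''$. Where $\gamma\neq0$, write $\gamma/|\gamma|=\cos\beta\,\gamma'+\sin\beta\,m$, with $\beta\in[0,\pi]$ and $m$ a unit vector normal to $\Gamma$; set $m=0$ where $\sin\beta=0$. The angle $\beta$ is locally Lipschitz, and differentiating $\cos\beta=\gamma'\cdot\gamma/|\gamma|$ gives $\beta'=-k\cdot m-\sin\beta/|\gamma|$ almost everywhere. (Where $\sin\beta=0$, the angle is extremal and both sides vanish.) If $p\notin\Gamma$ then $\beta$ is periodic, and if $p\in\Gamma$ it runs from $0$ to $\pi$. Hence
\begin{equation}\label{W}
W(\Gamma,p):=-\int_\Gamma k\cdot m=\int_\Gamma\frac{\sin\beta}{|\gamma|}+
\begin{cases}0,&p\notin\Gamma,\\ \pi,&p\in\Gamma.\end{cases}
\end{equation}
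The divergence along $\Sigma$ of $X_r=x/\max(|x|,r)^2$ is $2/r^2$ in $B_r(0)$ and $2(x\cdot\nu)^2/|x|^4$ outside it. If $\eta$ is the outer conormal, the divergence theorem gives
$$2\pi\,\Theta(\Sigma,p,r)\le\int_\Gamma X_r\cdot\eta\le\int_\Gamma\frac{\sin\beta}{|\gamma|}.$$
Since $W(\Gamma,p)\le T(\Gamma)\le\theta$, this proves \eqref{adm}.
\end{proof}

The field $X_r-X_R$ gives the usual monotonicity formula
\begin{equation}\label{mono}
\int_{\Sigma\cap B_R(p)\setminus B_r(p)}\frac{((x-p)\cdot\nu)^2}{|x-p|^4}\,dx
=\pi\,\Theta(\Sigma,p,R)-\pi\,\Theta(\Sigma,p,r),
\end{equation}
valid if $B_R(p)$ misses $\partial\Sigma$ or if $\partial\Sigma$ is a line through $p$. When $\partial\Sigma$ is empty or a line, the density at infinity $\Theta(\Sigma)=\lim_{R\to\infty}\Theta(\Sigma,p,R)$ therefore exists, and it is independent of $p$.

A minimal surface on which $(x-p)\cdot\nu\equiv0$ is flat, because differentiation gives $A(x-p,\cdot)=0$ and $A$ has trace zero. So, by \eqref{mono} with $r\to0$ and $R\to\infty$, a surface without boundary is flat if $\Theta(\Sigma)=1$, and a surface bounded by a line is flat if $\Theta(\Sigma)=\frac12$.

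As in \cite{Ti,BT}, we use the following standard fact.

\medskip
\noindent\textbf{Compactness.} \emph{Let $\Sigma_n$ be admissible, with $|A|$ uniformly bounded on each compact subset of an open set $\Omega\subset\R^3$. Suppose that in $\Omega$ the curves $\partial\Sigma_n$ are locally bounded in $C^{2,\alpha}$ and converge with multiplicity one to a properly embedded curve, possibly empty. Then a subsequence converges locally in $C^2$, with multiplicity one and up to the boundary, to a minimal surface properly embedded in $\Omega$ and bounded by that curve. If $\Omega=\R^3$, the limit is admissible.}
\medskip

Indeed, the curvature and area bounds make $\Sigma_n$ locally a union of boundedly many graphs of definite size and small slope. The interior and boundary Schauder estimates \cite[Chapter~6]{GT} bound these in $C^{2,\alpha}$, so the Arzel\`a--Ascoli theorem applies. Counted with multiplicity, the limit inherits \eqref{adm}, so no two of its sheets meet.

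We need three lemmas. The first counts intersections with lines.

\begin{lemma}\label{lines}
If $\Sigma$ is admissible without boundary and $U\subset\R^3$ is a bounded convex open set, then
$$(3-\Theta(\Sigma))\Area(\Sigma\cap U)\le\Area(\partial U).$$
\end{lemma}

\begin{proof}
Write lines as $\ell=z+\R e$, with $e$ in a unit hemisphere and $z\in e^\perp$, and put $d\ell=dz\,de$. Let $S=\Sigma\cap U$, and let $N(\ell)$ be the number of points of $\ell\cap S$. The map $(y,e)\mapsto y+\R e$, $y\in S$, has Jacobian $|e\cdot\nu(y)|$, so the area formula gives Crofton's formula
$$\int N\,d\ell=\pi\Area(S).$$
The same formula for $\partial U$ shows that the lines meeting $U$ have measure $\frac\pi2\Area(\partial U)$.

Now send each ordered pair of distinct points $x,y\in S$ to the line through them. This map covers $\ell$ exactly $N(N-1)$ times. For fixed $y$, the Jacobian of $x\mapsto e=\pm(x-y)/|x-y|$ is $|(x-y)\cdot\nu(x)|/|x-y|^3$. The area formula, the Cauchy--Schwarz inequality, and \eqref{mono} with $p=y$ give in turn
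\begin{align*}
\int N(N-1)\,d\ell
&=\int_S\int_S\frac{|(x-y)\cdot\nu(x)|\,|(x-y)\cdot\nu(y)|}{|x-y|^4}\,dx\,dy\\
&\le\int_S\int_S\frac{((x-y)\cdot\nu(x))^2}{|x-y|^4}\,dx\,dy\\
&\le\pi(\Theta(\Sigma)-1)\Area(S).
\end{align*}
Every integer satisfies $(N-1)(N-2)\ge0$, that is, $2N\le N(N-1)+2$. Integrating this over the lines that meet $U$ proves the lemma.
\end{proof}

The second lemma counts intersections with a circle.

\begin{lemma}\label{circle}
Let $L$ be a line through the origin, let $\Sigma$ be admissible with $\partial\Sigma=\emptyset$ or $\partial\Sigma=L$, and let $t_n\downarrow0$. Suppose that the surfaces $t_n\Sigma$ have uniformly bounded curvature on each compact subset of $\R^3\setminus L$. Then $2\Theta(\Sigma)$ is an integer, even if $\partial\Sigma=\emptyset$ and odd if $\partial\Sigma=L$.
\end{lemma}

\begin{proof}
A subsequence converges in $\R^3\setminus L$ to a minimal surface $S$. Since $\Theta(t_n\Sigma,0,r)\to\Theta(\Sigma)$ for every $r$, formula \eqref{mono} gives $x\cdot\nu\equiv0$ on $S$. Thus $S$ is flat, and each of its components is a half-plane bounded by $L$ or a plane punctured at the origin. By \eqref{adm}, the part of $t_n\Sigma\cap B_1(0)$ within distance $\delta$ of $L$ has area $O(\delta)$, uniformly in $n$. So $\Area(S\cap B_1(0))=\pi\Theta(\Sigma)$.

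A generic great circle of the unit sphere crosses each half-plane once and each plane twice. It therefore meets $S$, and hence $t_n\Sigma$ for a fixed large $n$, transversally in exactly $2\Theta(\Sigma)$ points. After a small translation, the disk $D$ that it bounds is transverse to $t_n\Sigma$. Then $D\cap t_n\Sigma$ is a compact $1$-manifold, so it has an even number of endpoints. These are the $2\Theta(\Sigma)$ points on the circle and, if $\partial\Sigma=L$, the point $D\cap L$.
\end{proof}

Say that a sequence $\Sigma_n$ \emph{blows up at} $q$ if there are $q_n\in\Sigma_n$ with $q_n\to q$ and $|A(q_n)|\to\infty$.

\begin{lemma}\label{blowup}
Suppose that admissible surfaces $\Sigma_n$ blow up at $q$ and have no boundary in $B_r(q)$. Then there is a nonflat admissible surface $\Sigma'$ without boundary such that $\Theta(\Sigma')\le\liminf\Theta(\Sigma_n,q,r)$.
\end{lemma}

\begin{proof}
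Pass to a subsequence realizing the lower limit. Let $\rho_n=|A(q_n)|^{-1/2}$, and let $p_n$ maximize $(\rho_n-|x-q_n|)\,|A(x)|$ on $\Sigma_n\cap B_{\rho_n}(q_n)$. Call the maximum $2R_n$; it is at least $1/\rho_n$, which tends to infinity. In $B_{R_n}(0)$ the surface $\Sigma_n'=|A(p_n)|(\Sigma_n-p_n)$ has no boundary and satisfies $|A|\le2$ and $|A(0)|=1$. So a subsequence converges to a nonflat admissible surface $\Sigma'$ without boundary. For any $R>0$ and $s<r$, monotonicity gives
$$\Theta(\Sigma_n',0,R)\le\Theta(\Sigma_n,p_n,s)\le(r/s)^2\,\Theta(\Sigma_n,q,r)$$
when $n$ is large. Let $n\to\infty$, then $s\to r$ and $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, there are curves $\Gamma_n$ with $T(\Gamma_n)\le\theta$, $E(\Gamma_n)\ge\varepsilon>0$ and $\|\Gamma_n\|_{C^{2,\alpha}}\le\Delta$, and surfaces in $M(\Gamma_n)$ on which $\max|A|\to\infty$. Translate and dilate each surface so that $\max|A|=|A(0)|=1$. A ball of radius less than $\varepsilon$ centered on $\Gamma_n$ meets $\Gamma_n$ in a single arc, since otherwise its center would lie on a second normal disk. Hence, along a subsequence, the dilated boundaries either leave every compact set or converge with multiplicity one to a line. By Proposition~\ref{density} and compactness, we obtain a nonflat admissible surface whose boundary is empty or a line. We show that neither kind exists.

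\medskip
\noindent\textsl{Alternative I: no boundary.} Suppose that there are nonflat admissible surfaces without boundary, and let $\mu$ be the infimum of their densities at infinity. It is attained by some $\Sigma$: translate and shrink a minimizing sequence so that it blows up at the origin, and apply Lemma~\ref{blowup}. Since $\Sigma$ is not flat, $1<\mu<2$.

Let $\Sigma_n=\frac1n\Sigma$, and let $L$ be any line through the origin. As $2\mu$ is not an even integer, Lemma~\ref{circle} shows that every subsequence of $\Sigma_n$ has a further subsequence that blows up at a point outside $L$. Using this twice, we may assume that $\Sigma_n$ blows up at two linearly independent points $q_1,q_2$. Choose coordinates in which they span $\{x_3=0\}$.

For $q\in\{0,q_1,q_2\}$ and every $r>0$ we have $\Theta(\Sigma_n,q,r)\to\mu$. For $q=0$ this is the definition of $\Theta(\Sigma)$. For $q=q_i$ the ratios are at most $\mu$ by monotonicity, and their lower limit is at least $\mu$ by Lemma~\ref{blowup}. Applying \eqref{adm} inside $B_r(q)$ and \eqref{mono} outside it, we get
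$$\int_{\Sigma_n\cap B_1(0)}((x-q)\cdot\nu)^2\le2\pi r^4+\pi(1+|q|)^4\bigl(\mu-\Theta(\Sigma_n,q,r)\bigr).$$
Since $r$ is arbitrary, the $L^2$ norms on $\Sigma_n\cap B_1(0)$ of the three functions $(x-q)\cdot\nu$ tend to zero. So do those of the components $\nu_1,\nu_2$, which are fixed linear combinations of them, and that of $x_3$, because $|x_3|\le|x\cdot\nu|+2|\nu_1|+2|\nu_2|$ in $B_1(0)$.

Fix $\delta>0$ and let $U=B_1(0)\cap\{|x_3|<\delta\}$. It follows that $\Area(\Sigma_n\cap U)\to\pi\mu$, and Lemma~\ref{lines} yields
$$(3-\mu)\,\pi\mu\le2\pi+4\pi\delta.$$
Letting $\delta\to0$ gives $(\mu-1)(2-\mu)\le0$, which contradicts $1<\mu<2$.

\medskip
\noindent\textsl{Alternative II: the boundary is a line.} Let $\Sigma$ be admissible and bounded by a line $L$, which we may take through the origin. By Alternative~I and Lemma~\ref{blowup}, no subsequence of $\frac1n\Sigma$ blows up outside $L$. So $2\Theta(\Sigma)$ is odd by Lemma~\ref{circle}, and it is less than $3$ by \eqref{adm}. Thus $\Theta(\Sigma)=\frac12$, and $\Sigma$ is flat.
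\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item The catenoid shows that Alternative~I fails for $\lambda=2$.
\item The hypothesis $T(\Gamma)\le\theta$ was used only through the inequality $W(\Gamma,p)\le\theta$ for all $p\in\R^3$.
\end{enumerate}

\section{The constant $C$}\label{constant}

The constant does not degenerate as the total curvature approaches $4\pi$.

\begin{theorem}\label{uniform}
For $\varepsilon,\Delta>0$ there is $C=C(\alpha,\varepsilon,\Delta)$ with the following property. Let $\Gamma$ be a simple closed curve with $T(\Gamma)\le4\pi$ and $E(\Gamma)\ge\varepsilon$, whose length and $C^{2,\alpha}$ norm are at most $\Delta$. Then $|K_\Sigma|\le C$ for every $\Sigma\in M(\Gamma)$.
\end{theorem}

\begin{proof}
By the second remark, it suffices to show that $\sup W(\Gamma,p)<4\pi$, where the supremum is over all such curves and all points. This comes down to the case of equality in $W\le T$, which for $p\notin\Gamma$ is described in \cite[Remark~1.2]{EWW}.

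Suppose that, after translations, $W(\Gamma_n,0)\to4\pi$. By \eqref{W} and the length bound, the curves stay in a bounded set. A subsequence converges in $C^2$ to a closed curve $\Gamma$, which is simple because $E(\Gamma_n)\ge\varepsilon$. In the notation of Proposition~\ref{density}, put $J=\gamma\times\gamma'$, so that $J'=\gamma\times k$. Where $J\ne0$, the vectors $m$ of $\Gamma_n$ converge to that of $\Gamma$. Almost everywhere on $\{J=0\}$ we have $J'=0$, and hence $k=0$. Dominated convergence now gives $W(\Gamma,0)=4\pi$. Therefore $T(\Gamma)=4\pi$ and $k=-|k|m$ almost everywhere.

It follows that $J'=|k|(\gamma\cdot\gamma')J/|J|$ where $J\neq0$. So $J/|J|$ is locally constant there, and $|J|'=|k|\,\gamma\cdot\gamma'$ almost everywhere on $\Gamma$. Start at a zero of $J$ other than the origin, and follow $\Gamma$ in the direction in which $|\gamma|$ decreases. Then $|J|$ cannot increase, so it remains zero and $\Gamma$ runs straight to the origin. Thus $\{J=0\}$ is empty or is a single, possibly degenerate, segment containing the origin. Its complement is connected, so $J/|J|$ is constant on it. Hence $\Gamma$ is a simple plane curve whose signed curvature does not change sign. This gives $T(\Gamma)=2\pi$, a contradiction.
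\end{proof}

\section{Applications}\label{applications}

The consequences found in \cite{Ti} follow as they do there.

\begin{corollary}
Under the hypotheses of Theorem~\ref{uniform}, every $\Sigma\in M(\Gamma)$ satisfies $|\chi(\Sigma)|\le2+C\Delta^2$. In particular, its genus is bounded in terms of $\alpha$, $\varepsilon$ and $\Delta$.
\end{corollary}

\begin{proof}
The surface lies in the convex hull of $\Gamma$, and so in a ball of radius $\Delta$. The proof of Proposition~\ref{density} gives $\Area(\Sigma)\le2\pi\Delta^2$. By the Gauss--Bonnet formula, $2\pi|\chi(\Sigma)|\le T(\Gamma)+C\Area(\Sigma)$.
\end{proof}

\begin{corollary}
If $\Gamma$ is a $C^{2,\alpha}$ simple closed curve with $T(\Gamma)<4\pi$, then $M(\Gamma)$ is compact in the $C^2$ topology. If $\Gamma$ bounds no orientable minimal surface of genus greater than $g$, neither does any curve sufficiently close to $\Gamma$ in $C^{2,\alpha}$.
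\end{corollary}

\begin{proof}
Let $\Gamma_n\to\Gamma$ in $C^{2,\alpha}$ and $\Sigma_n\in M(\Gamma_n)$. For large $n$, Theorem~\ref{main} applies with a single constant, and the surfaces lie in a fixed ball. A subsequence therefore converges in $C^2$, with multiplicity one, to some $\Sigma\in M(\Gamma)$, and its terms are eventually diffeomorphic to $\Sigma$. Both assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AA} W. K. Allard and F. J. Almgren, Jr., \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem{Bi} Y. Bi, \emph{Minimal surfaces with density two at infinity}, arXiv:2611.08212.

\bibitem{BCHMS} D. Bilyk, A. Chang, O. Hein\"avaara, R. W. Matzke and S. Steinerberger, \emph{A random line intersects $\mathbb{S}^2$ in two probabilistically independent locations}, arXiv:2307.04314.

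\bibitem{BT} T. Bourni and G. Tinaglia, \emph{Density estimates for compact surfaces with total boundary curvature less than $4\pi$}, arXiv:1105.1972.

\bibitem{EWW} T. Ekholm, B. White and D. Wienholtz, \emph{Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$}, Ann. of Math. (2) \textbf{155} (2002), 209--234.

\bibitem{Fe} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76} (1970), 767--771.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{MW} W. H. Meeks III and M. Wolf, \emph{Minimal surfaces with the area growth of two planes: the case of infinite symmetry}, J. Amer. Math. Soc. \textbf{20} (2007), 441--465.

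\bibitem{Ni} J. C. C. Nitsche, \emph{The boundary behavior of minimal surfaces. Kellogg's theorem and branch points on the boundary}, Invent. Math. \textbf{8} (1969), 313--333.

\bibitem{Po} W. F. Pohl, \emph{Some integral formulas for space curves and their generalization}, Amer. J. Math. \textbf{90} (1968), 1321--1345.

\bibitem{St} S. Steinerberger, \emph{Quadratic Crofton and sets that see themselves as little as possible}, arXiv:2211.03259.

\bibitem{Ti} G. Tinaglia, \emph{Curvature estimates for minimal surfaces with total boundary curvature less than $4\pi$}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2445--2450.

\bibitem{Wh} B. White, \emph{Lectures on minimal surface theory}, arXiv:1308.3325.

\end{thebibliography}

\end{document}
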